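\documentclass[letterpaper,onecolumn,twoside]{IEEEtran}
\usepackage{amsmath, amssymb, cite}

\def\R{{\mathbb{R}}}
\def\rad{\mathop{\mathrm{rad}}\nolimits}
\newcommand{\E}[1]{\mathbf{E}\left[{#1}\right]}
\newcommand{\ip}[2]{\langle {#1},{#2}\rangle}
\newcommand{\leqlabel}[1]{\stackrel{(#1)}{\leq}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Multiple Packings Are Sparser than the Blachman--Few Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that unit balls are placed in $\R^n$ so that no point is interior to $L$ of them. For fixed $L$ and growing $n$, the bound of Blachman and Few limits the density to $((L-1)/L)^{n/2+o(n)}$, which is an exponent of about $-1/(2L)$. It is shown that this bound is not tight even to first order in $1/L$: the exponent is at most $-(\pi^2/8-o(1))/L$. The same coefficient $\pi^2/8$ replaces $1/2$ in the gap to capacity of list-decodable codes for power-limited adversarial noise. Near the zero-rate threshold, where the Blachman--Few bound exceeds the random coding bound by an arbitrarily large factor, the optimal rate for long lists is determined to within a factor of $3/2$. A simpler form of the argument improves the Blachman--Few bound for every $L$ and at every positive rate. Whether the exponent has order $1/L$, order $(\ln L)/L$, or an order in between is left open.
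\end{abstract}

\section{Introduction}
\label{sec:intro}

A sphere packing is a code for an additive channel whose noise has no probabilistic model. The noise may be any vector of bounded length, and the decoder must still identify the codeword. If the decoder may answer with a list of $L-1$ candidates, the balls around the codewords are allowed to overlap, provided that no point is interior to $L$ of them. Such an arrangement is called a \emph{multiple packing}.

For each fixed $L$, the largest density of a multiple packing decays exponentially with the dimension. Write $D_L$ for the exponent. The known bounds are
\begin{equation}
\label{eq:known-D}
\frac12\ln\frac{L-1}{L}-\frac{\ln L}{2(L-1)}\;\leq\; D_L\;\leq\;\frac12\ln\frac{L-1}{L}\mbox{.}
\end{equation}
The lower bound comes from random coding. The upper bound goes back to Blachman and Few \cite{BF63,Few64} in 1963--64. For $L=2$ it is Blichfeldt's bound, which has been improved several times. For large $L$, to our knowledge, its leading term $-1/(2L)$ has never been improved, and it has remained possible that this term is exact.

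We show that it is not, and raise its coefficient by a factor of $\pi^2/4\approx2.47$. The proof finds $L$ points in a small ball by choosing them one at a time. After each choice, it keeps as candidates only those points that are well correlated with the point just chosen. Three facts make this work:

\begin{itemize}
\item Correlation is cheap. On a sphere in $\R^n$, the fraction of points having a small correlation $\tau$ with a given point is about $e^{-n\tau^2/2}$. The Welch--Sidelnikov inequality shows that every sufficiently large set does at least this well, for a suitable point and \emph{some} $\tau$.

\item The benefit has a closed form. If the successive correlations are $\tau_1,\tau_2,\ldots$, then $L$ points chosen from the unit ball lie in a ball of squared radius $1-1/Z$, where
\[
Z=\sum_{k=1}^{L}\;\prod_{i<k}\frac{1-\tau_i}{1+\tau_i}\mbox{.}
\]
Zero correlations give $Z=L$, which is the Blachman--Few bound. Correlations of order $1/L$ reduce $Z$ by a constant factor.

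\item The correlations can be steered. We can only request a value of $\tau$, and the set may return a quite different one. By adjusting each request in light of the earlier outcomes, the running sum of the correlations can be made to follow a prescribed schedule. For large $L$, this costs no more than it would for points spread uniformly over the sphere.
\end{itemize}

\noindent The constant $\pi^2/4$ is the value of the best schedule. The same family of schedules shows that, for long lists, random codes attain at least two thirds of the optimal rate even close to the zero-rate threshold. We do not close the logarithmic gap in \eqref{eq:known-D}.

\section{Related Work}
\label{sec:related}

Blachman and Few \cite{BF63} study multiple packings of spherical caps and extend to them the bound of Rankin \cite{Rankin55} for $L=2$. Few \cite{Few64} treats the whole space. Blinovsky \cite{Blinovsky99,Blinovsky05} rederives these upper bounds by the Plotkin and Elias--Bassalygo arguments, and states the random coding bounds. Zhang and Vatedka \cite{ZV22a,ZV22b} supply complete proofs on both sides and survey the subject. Their lower bound is the benchmark in Theorem \ref{thm:window} below.

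The closest earlier work is that of Blinovsky and Litsyn \cite{BL11}. They apply recursively a bound of Ben-Haim and Litsyn \cite{BHL08} on the distance distribution of spherical codes. As reported in \cite{ZV22a}, the resulting bound has no explicit expression and is verified numerically to be an improvement at low rates. The idea of passing repeatedly to the neighbors of a well-chosen point is therefore not ours. In Hamming space, distance distribution bounds are applied to list decoding by Ashikhmin, Barg, and Litsyn \cite{ABL00} and by Polyanskiy \cite{Polyanskiy16}. What is added here is the control of the correlations over a long recursion, together with the solution of the resulting optimization. These are what produce a gain of order $1/L$.

Our source of correlation is the moment inequality of Welch \cite{Welch74} and Sidelnikov \cite{Sidelnikov74}, with an odd moment used to discard negative inner products. Zhang and Shangguan \cite{ZS26} have recently used the same two ingredients to find the order of the optimal list size for \emph{average-radius} list decoding over finite alphabets. The average-radius condition is stronger than the packing condition studied here, so converses for it do not apply to multiple packings.

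For $L=2$ much stronger bounds are available, from Kabatiansky and Levenshtein \cite{KL78} to the recent work of Zubrilina \cite{Zubrilina26}. We make no improvement in that case.

\section{Structure of Paper}

Sec. \ref{sec:setup} defines bounded and unbounded multiple packings and relates the two. Sec. \ref{sec:radius} introduces chains of selections and bounds the radius of the points they produce. The three theorems appear in Sec. \ref{sec:results}, and the two that concern long lists are proved in Sec. \ref{sec:converse}. Sec. \ref{sec:simple} shows that no schedule gives a better constant, and then proves the bound for every list size. Sec. \ref{sec:summary} reviews what has and has not been established. The appendices hold three computations.

\section{Problem setup}
\label{sec:setup}

A \emph{configuration} is a finite indexed family of points of $\R^n$. Points may be repeated; cardinalities and subsets always refer to the indices. Balls are closed. The radius of the smallest ball containing a configuration $X$ is denoted $\rad(X)$. Throughout, $L\geq2$ and $n\geq2$.

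\subsection{Bounded packings}

For $0<\nu<1$, let $A(n,L,\nu)$ be the largest cardinality of a configuration in the unit ball of $\R^n$ in which every $L$ members have $\rad^2\geq\nu$. This number is nonincreasing in $\nu$. Define
\[
C_L(\nu)=\limsup_{n\rightarrow\infty}\frac1n\ln A(n,L,\nu)\mbox{.}
\]
In coding terms, $\nu$ is the ratio of noise power to signal power, and $C_L(\nu)$ is the optimal rate for lists of size $L-1$. For $\nu\leq(L-1)/L$ it is known \cite{ZV22a} that
\begin{equation}
\label{eq:known-C}
R_L(\nu):=\frac12\ln\frac{L-1}{L\nu}-\frac{\ln\left(L(1-\nu)\right)}{2(L-1)}\;\leq\; C_L(\nu)\;\leq\;\frac12\ln\frac{L-1}{L\nu}\mbox{.}
\end{equation}
Both sides vanish at the \emph{Plotkin point} $\nu=(L-1)/L$. Both tend to the list-decoding capacity $\frac12\ln(1/\nu)$ as $L\rightarrow\infty$.

The definition in \cite{ZV22a} asks for distinct points and a strict inequality on the radius. Ours admits slightly more configurations, so their lower bound holds here and our upper bounds hold there. The upper bound in \eqref{eq:known-C} is recovered for our definition as the case $t=0$ of Theorem \ref{thm:every}.

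\subsection{Unbounded packings}

Consider an arrangement of unit balls in $\R^n$ in which no point is interior to $L$ balls. Equivalently, every $L$ centers have $\rad\geq1$. If $N(r)$ centers lie within distance $r$ of the origin, the density of the arrangement is $\limsup_{r\rightarrow\infty}N(r)/r^n$. Let $\Delta(n,L)$ be the supremum of these densities, and let
\[
D_L=\limsup_{n\rightarrow\infty}\frac1n\ln\Delta(n,L)\mbox{.}
\]

A bound at one noise level carries over to all smaller noise levels and to the whole space. This is the usual averaging argument of Elias and Bassalygo, and a proof is included in Appendix \ref{app:averaging}.

\begin{lemma}
\label{lem:averaging}
For $0<\nu\leq\mu<1$,
\[
A(n,L,\nu)\leq2(n+1)\left(\frac{\mu}{\nu}\right)^{n/2}A(n,L,\mu)
\qquad\mbox{and}\qquad
\Delta(n,L)\leq\mu^{n/2}A(n,L,\mu)\mbox{.}
\]
\end{lemma}

\section{Chains and their radius}
\label{sec:radius}

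It is convenient to measure a nonempty configuration by its \emph{size}
\[
v(X)=\frac2n\ln|X|\mbox{,}
\]
which is twice its rate.

\begin{definition}
A \emph{cloud} is a pair $(X,w)$, where $X$ is a nonempty configuration contained in some ball of squared radius $w\geq0$. A \emph{selection} from $(X,w)$ with \emph{correlation} $\tau\in[0,1]$ consists of a member $x\in X$ and a nonempty $X'\subset X\setminus\{x\}$ such that
\begin{enumerate}
\item $|x-y|^2\leq2w(1-\tau)$ for every $y\in X'$, and
\item $(X',w(1-\tau^2))$ is a cloud.
\end{enumerate}
The \emph{loss} of the selection is $v(X)-v(X')$, which is nonnegative. A \emph{chain} is a sequence of selections, each made from the cloud $(X',w(1-\tau^2))$ left by the one before.
\end{definition}

The two conditions are those satisfied on a sphere of squared radius $w$ by the cap of points whose normalized inner product with $x$ is at least $\tau$.

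\begin{lemma}
\label{lem:radius}
Suppose the cloud $(X,1)$ admits a chain of $L-1$ selections with correlations $\tau_1,\ldots,\tau_{L-1}$. Then some $L$ members of $X$ have $\rad^2\leq1-1/Z$, where
\begin{equation}
\label{eq:Z}
Z=\sum_{k=1}^{L}\;\prod_{i<k}\frac{1-\tau_i}{1+\tau_i}\;\leq\;\sum_{k=1}^{L}\exp\Big(-2\sum_{i<k}\tau_i\Big)\mbox{.}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $(X_i,w_i)$, $1\leq i\leq L$, be the successive clouds, so that $w_1=1$ and $w_{i+1}=w_i(1-\tau_i^2)$. Let $x_1,\ldots,x_{L-1}$ be the selected members, and let $x_L$ be any member of $X_L$. Define
\[
V_i=\max_{\lambda}\sum_{i\leq j<k\leq L}\lambda_j\lambda_k|x_j-x_k|^2\mbox{,}
\]
where $\lambda$ ranges over probability vectors on $\{i,\ldots,L\}$.

As in the proof of Jung's theorem, the center $c$ of the smallest ball containing $x_1,\ldots,x_L$ is a convex combination $\sum_j\lambda_jx_j$ of those points that lie on its boundary. (Otherwise a small move toward their convex hull would allow a smaller ball.) Hence
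\[
\rad^2(x_1,\ldots,x_L)=\sum_j\lambda_j|x_j-c|^2=\sum_{j<k}\lambda_j\lambda_k|x_j-x_k|^2\leq V_1\mbox{.}
\]

Put $Z_L=1$ and $Z_i=1+\frac{1-\tau_i}{1+\tau_i}Z_{i+1}$, so that $Z_1=Z$. We show by downward induction that $V_i\leq w_i(1-1/Z_i)$. For $i=L$ both sides are zero. For $i<L$, take the maximizing $\lambda$ and let $s=1-\lambda_i$. Then
\begin{eqnarray*}
V_i&\leqlabel{a}&2w_i(1-\tau_i)\,s(1-s)+s^2\,w_i(1-\tau_i^2)\left(1-\frac1{Z_{i+1}}\right)\\
&=&w_i(1-\tau_i)\left[2s-s^2\left(1-\tau_i+\frac{1+\tau_i}{Z_{i+1}}\right)\right]\\
&\leqlabel{b}&\frac{w_i(1-\tau_i)}{1-\tau_i+(1+\tau_i)/Z_{i+1}}\\
&=&w_i\left(1-\frac1{Z_i}\right)\mbox{.}
\end{eqnarray*}
In (a), the pairs containing $x_i$ are bounded by the first condition on a selection, since all later points belong to $X_{i+1}$. The other pairs are bounded by the induction hypothesis. Step (b) is the inequality $2s-as^2\leq1/a$ for $a>0$.

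Finally, the inequality in \eqref{eq:Z} holds because $(1-\tau)/(1+\tau)\leq e^{-2\tau}$ on $[0,1]$.
\end{IEEEproof}

\section{Statement of results}
\label{sec:results}

We prove three converses:
\begin{enumerate}
\item For long lists, the coefficient $1/2$ in the Blachman--Few bound can be replaced by $\pi^2/8$.
\item For long lists, the optimal rate is at most $3/2+o(1)$ times the random coding rate, even at distance of order $1/L$ from the Plotkin point.
\item For every list size, the Blachman--Few bound is strict wherever it is positive.
\end{enumerate}

\noindent The precise statements are as follows.

\begin{theorem}
\label{thm:main}
For every $\epsilon>0$ there are constants $\alpha$ and $L_0$ such that, for all $L\geq L_0$,
\[
\Delta(n,L)\leq\exp\left(-\left(\frac{\pi^2}{8}-\epsilon\right)\frac nL\right)\qquad\mbox{whenever }\ \frac{n}{\ln n}\geq L_0L^2\mbox{,}
\]
and
\[
C_L(\nu)\leq\frac12\ln\frac1\nu-\left(\frac{\pi^2}{8}-\epsilon\right)\frac1L\qquad\mbox{whenever }\ 0<\nu\leq1-\frac{\alpha}{L}\mbox{.}
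\]
In particular, $\limsup_{L\rightarrow\infty}L\,D_L\leq-\pi^2/8$.
\end{theorem}

\begin{theorem}
\label{thm:window}
Let $\nu_L\in(0,1)$ satisfy $L(1-\nu_L)\rightarrow\beta\in(1,\infty)$, and let $\theta\in(0,\pi/2)$ be the unique solution of $2\theta/\sin2\theta=\beta$. Then
\begin{equation}
\label{eq:window}
\limsup_{L\rightarrow\infty}\,2L\,C_L(\nu_L)\leq\theta(\tan\theta-\theta)\mbox{.}
\end{equation}
Moreover, for every sequence $\nu_L\in(0,1)$ with $\liminf_{L\rightarrow\infty}L(1-\nu_L)>1$,
\begin{equation}
\label{eq:three-halves}
R_L(\nu_L)\leq C_L(\nu_L)\leq\left(\frac32+o(1)\right)R_L(\nu_L)\qquad\mbox{as }L\rightarrow\infty\mbox{.}
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:every}
Let $L\geq2$ and $0\leq t\leq1/2$. Put $\mu_t=(L-1)/(L-1+e^t)$ and $h(t)=t^2\ln(e/t^2)$, with $h(0)=0$. Then
\[
D_L\leq\frac12\ln\mu_t+h(t)\qquad\mbox{and}\qquad C_L(\nu)\leq\frac12\ln\frac{\mu_t}{\nu}+h(t)\quad\mbox{for }0<\nu\leq\mu_t\mbox{.}
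\]
Consequently, the upper bound in \eqref{eq:known-D} is strict for every $L$, and the upper bound in \eqref{eq:known-C} is strict for every $L$ and every $\nu<(L-1)/L$.
\end{theorem}

In the scaling of \eqref{eq:window}, the two sides of \eqref{eq:known-C} converge to $\beta-1-\ln\beta$ and $\beta-1$. As $\beta\downarrow1$, the first vanishes quadratically and the second linearly. Theorem \ref{thm:window} shows that the quadratic behavior is the correct one. Some values are given in Table \ref{tab:values}.

\begin{table}[h]
\centering
\caption{Limiting bounds on $2L\,C_L(1-\beta/L)$.}
\label{tab:values}
\begin{tabular}{ccccc}
\hline
$\theta$ & $\beta$ & Random coding (lower) & Theorem \ref{thm:window} (upper) & Blachman--Few (upper)\\
\hline
0.3 & 1.063 & 0.0019 & 0.0028 & 0.063\\
0.6 & 1.29 & 0.035 & 0.050 & 0.29\\
1.0 & 2.20 & 0.41 & 0.56 & 1.20\\
1.4 & 8.36 & 5.24 & 6.16 & 7.36\\
\hline
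\end{tabular}
\end{table}

\section{Proof of Converse}
\label{sec:converse}

\subsection{Definitions and Lemmas}

The function $h(t)=t^2\ln(e/t^2)$ is increasing on $[0,1]$. Factors polynomial in $n$ will be absorbed into
\[
\kappa_n=\frac2n\ln\left(2(n+4)^3\right)=O\left(\frac{\ln n}{n}\right)\mbox{.}
\]
The first lemma supplies selections from an arbitrary cloud.

\begin{lemma}
\label{lem:request}
(Request Lemma)
Let $0\leq t\leq1/2$, and let $(X,w)$ be a cloud with $v(X)\geq2h(t)+\kappa_n$. Then there is a selection from $(X,w)$ whose correlation $\tau\in(0,1]$ and loss $\ell$ satisfy
\begin{equation}
\label{eq:loss}
\ell\leq\frac{t^2}{1-t^2}\left(1+2\ln\frac{\tau}{t}\right)+\kappa_n\mbox{,}
\end{equation}
where the first term is read as zero if $t=0$. In particular, $\ell\leq2h(t)+\kappa_n$.
\end{lemma}

\begin{IEEEproof}
The computation is carried out in Appendix \ref{app:request}.
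\end{IEEEproof}

We call $t$ the \emph{request}. If each of $K$ requests of value $S/K$ were returned exactly, the correlations would sum to $S$ at a total loss of about $S^2/K$. In general they are not returned exactly. The next lemma shows that adaptive requests achieve the same tradeoff regardless.

\begin{lemma}
\label{lem:pacing}
(Pacing Lemma)
For all $S>0$ and $\eta>0$ there is a $K_0$ with the following property. If $K\geq K_0$ and $K^2\kappa_n\leq1/K_0$, then every cloud $(X,w)$ with $v(X)\geq(S^2+\eta)/K$ admits a chain of $K$ selections whose correlations sum to at least $S-\eta$ and whose losses sum to at most $(S^2+\eta)/K$.
\end{lemma}

\begin{IEEEproof}
We begin with an elementary inequality: for $j\geq2$ and $0<u\leq j-1$,
\begin{equation}
\label{eq:elementary}
\frac{(j-u)^2}{j-1}+1+2\ln u\leq j\mbox{.}
\end{equation}
Indeed, the left side minus the right side equals $\frac{(u-1)^2}{j-1}-2(u-1-\ln u)$, and
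\[
u-1-\ln u=\int_1^u\frac{z-1}{z}\,dz\geq\frac{(u-1)^2}{2\max(u,1)}\geq\frac{(u-1)^2}{2(j-1)}\mbox{.}
\]

Let $M=\lceil\sqrt K\rceil$ and $t_*=\sqrt{S^2+1}\,K^{-3/4}$. Take $K_0$ large enough that $M<K$, $t_*\leq1/2$, and $K^2\kappa_n\leq1$.

\medskip\noindent{\bf The rule.}
Number the steps downward, $j=K,K-1,\ldots,1$. Just before step $j$, let $s_j$ be $S$ minus the sum of the correlations obtained so far, and let $\Lambda_j$ be the sum of the losses so far. Thus $s_K=S$ and $\Lambda_K=0$.

The chain begins with an \emph{active phase}, in which step $j$ requests
\[
t_j=s_j/j\mbox{.}
\]
Write the returned correlation as $u_jt_j$, and call the step an \emph{overshoot} if $u_j>j-1$. The active phase ends after the first overshoot or after step $M+1$, whichever comes first. All remaining steps request $0$.

We first analyze the rule for as long as the size hypothesis of Lemma \ref{lem:request} holds, and then check that this hypothesis never fails.

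\medskip\noindent{\bf An invariant.}
We claim that for $M\leq j\leq K$, if no overshoot has occurred before step $j$, then $s_j>0$ and
\begin{equation}
\label{eq:invariant}
\frac{s_j^2}{j}+(1-t_*^2)\Lambda_j\leq\frac{S^2}{K}+(K-j)\kappa_n\mbox{.}
\end{equation}
This is true for $j=K$. Suppose it is true for some $j>M$. Since $K\kappa_n\leq1/K$, we have $s_j^2/j\leq(S^2+1)/K$. Hence $0<t_j\leq t_*$, and the request is in the permitted range. If step $j$ is not an overshoot, then $s_{j-1}=(j-u_j)t_j>0$, and its loss $\ell$ satisfies
\begin{eqnarray*}
\frac{s_{j-1}^2}{j-1}+(1-t_*^2)\ell
&\leqlabel{a}&t_j^2\,\frac{(j-u_j)^2}{j-1}+(1-t_j^2)\ell\\
&\leqlabel{b}&t_j^2\left(\frac{(j-u_j)^2}{j-1}+1+2\ln u_j\right)+\kappa_n\\
&\leqlabel{c}&\frac{s_j^2}{j}+\kappa_n\mbox{.}
\end{eqnarray*}
Here (a) uses $\ell\geq0$ and $t_j\leq t_*$, (b) is \eqref{eq:loss}, and (c) is \eqref{eq:elementary} together with $jt_j^2=s_j^2/j$. This gives \eqref{eq:invariant} for $j-1$.

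\medskip\noindent{\bf Total loss.}
The active steps other than an overshoot are covered by \eqref{eq:invariant}. There is at most one overshoot, and it loses at most $2h(t_*)+\kappa_n$. Each zero request loses at most $\kappa_n$. The accumulated loss therefore never exceeds
\[
\Lambda^*=\frac{S^2/K+K\kappa_n}{1-t_*^2}+2h(t_*)+K\kappa_n\mbox{.}
\]
Now $Kh(t_*)=O(K^{-1/2}\ln K)$ and $K^2\kappa_n\leq1/K_0$. So, for $K_0$ large,
\[
\Lambda^*+2h(t_*)+\kappa_n\leq\frac{S^2+\eta}{K}\leq v(X)\mbox{.}
\]
It follows that the current cloud always has size at least $2h(t_*)+\kappa_n$. Lemma \ref{lem:request} thus applies at all $K$ steps, and the total loss is as claimed.

\medskip\noindent{\bf Total correlation.}
If step $j$ is an overshoot, the shortfall after it is $(j-u_j)t_j<t_*$. If there is no overshoot, the shortfall at the end of the active phase is $s_M\leq\sqrt{(S^2+1)M/K}$, by \eqref{eq:invariant}. Both quantities are below $\eta$ when $K_0$ is large. The later correlations are nonnegative, so they cannot increase the shortfall.
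\end{IEEEproof}

\begin{definition}
A \emph{schedule} is a continuously differentiable, strictly increasing function $T:[0,1]\rightarrow\R$ with $T(0)=0$. We associate with it
\[
U(T)=\int_0^1T'(s)^2\,ds\qquad\mbox{and}\qquad I(T)=\int_0^1e^{-2T(s)}\,ds\mbox{.}
\]
\end{definition}

The value $T(s)$ is the target for the sum of the first $sL$ correlations. Following the schedule should cost about $U(T)/L$ in size, and should give $Z\approx L\,I(T)$ in Lemma \ref{lem:radius}.

\subsection{Converse Lemma}

Both Theorem \ref{thm:main} and Theorem \ref{thm:window} are deduced from the following statement, which turns any schedule into a bound.

\begin{lemma}
\label{lem:converse}
Let $T$ be a schedule, let $0<\alpha<1/I(T)$, and let $\epsilon>0$. There is an $L_0>\alpha$ such that, whenever $L\geq L_0$ and $n/\ln n\geq L_0L^2$,
\[
\ln A\left(n,L,1-\frac{\alpha}{L}\right)\leq\left(U(T)+\epsilon\right)\frac{n}{2L}\mbox{.}
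\]
\end{lemma}

\begin{IEEEproof}
Write $U=U(T)$ and $I=I(T)$. Choose first an integer $B$ and then $\eta>0$ so that
\begin{equation}
\label{eq:choice}
e^{2B\eta}\left(I+\frac1B\right)<\frac1\alpha\qquad\mbox{and}\qquad B^2\eta<\frac\epsilon2\mbox{.}
\end{equation}
Let $S_b=T(b/B)-T((b-1)/B)$ for $1\leq b\leq B$. By the Cauchy--Schwarz inequality on each subinterval, $\sum_bS_b^2\leq U/B$.

Put $K=\lfloor(L-1)/B\rfloor$. The hypothesis on $n$ gives $L^2\kappa_n=O(1/L_0)$. So for $L_0$ large, Lemma \ref{lem:pacing} applies to each pair $(S_b,\eta)$ with this $K$, and
\begin{equation}
\label{eq:budget}
\sum_{b=1}^B\frac{S_b^2+\eta}{K}+B\kappa_n\leq\frac{U+\epsilon/2}{BK}+B\kappa_n\leq\frac{U+\epsilon}{L}\mbox{.}
\end{equation}

Let $X$ be any configuration in the unit ball with $v(X)>(U+\epsilon)/L$. Starting from the cloud $(X,1)$, apply Lemma \ref{lem:pacing} with $S_1,\ldots,S_B$ in turn. Then make the remaining $L-1-BK<B$ selections with request $0$. By \eqref{eq:budget}, the cloud is large enough at every stage. The result is a chain of $L-1$ selections in which, for each $0\leq b\leq B$, the first $bK$ correlations sum to at least $T(b/B)-B\eta$. For this chain,
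\begin{eqnarray*}
Z&\leqlabel{a}&K e^{2B\eta}\sum_{b=0}^{B-1}e^{-2T(b/B)}+B\\
&\leqlabel{b}&L e^{2B\eta}\left(I+\frac1B\right)+B\\
&\stackrel{(c)}{<}&\frac{L}{\alpha}\mbox{.}
\end{eqnarray*}
Step (a) groups the terms of \eqref{eq:Z} with $bK<k\leq(b+1)K$, and bounds each of the last $L-BK\leq B$ terms by one. Step (b) holds because $e^{-2T}$ is decreasing with values in $[0,1]$, so its left Riemann sum exceeds its integral by at most $1/B$. Step (c) follows from \eqref{eq:choice} once $L_0$ is large.

By Lemma \ref{lem:radius}, some $L$ members of $X$ have $\rad^2<1-\alpha/L$. Every configuration counted by $A(n,L,1-\alpha/L)$ must therefore have $v(X)\leq(U+\epsilon)/L$.
\end{IEEEproof}

\subsection{Proof of Converses}

For $0<\theta<\pi/2$ we use the schedule
\[
T_\theta(s)=\ln\frac{\cos\left(\theta(1-s)\right)}{\cos\theta}\mbox{.}
\]
It has $T_\theta'(s)=\theta\tan(\theta(1-s))$ and $e^{-2T_\theta(s)}=\cos^2\theta\,\sec^2(\theta(1-s))$. Integration gives
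\begin{equation}
\label{eq:values}
U_\theta:=U(T_\theta)=\theta(\tan\theta-\theta)\mbox{,}\qquad
\beta_\theta:=\frac1{I(T_\theta)}=\frac{2\theta}{\sin2\theta}=\theta(\tan\theta+\cot\theta)\mbox{.}
\end{equation}

\begin{lemma}
\label{lem:ratio}
As $\theta$ runs over $(0,\pi/2)$, $\beta_\theta$ increases strictly from $1$ to $\infty$, and
\[
U_\theta\leq\frac32\left(\beta_\theta-1-\ln\beta_\theta\right)\mbox{.}
\]
\end{lemma}

\begin{IEEEproof}
This is verified by differentiation in Appendix \ref{app:ratio}.
\end{IEEEproof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
By \eqref{eq:values},
\[
\beta_\theta-U_\theta=\theta^2+\theta\cot\theta\longrightarrow\frac{\pi^2}{4}\qquad\mbox{as }\theta\uparrow\frac\pi2\mbox{.}
\]
We may therefore choose $\theta$ and $0<\alpha<\beta_\theta$ with $\alpha-U_\theta\geq\pi^2/4-\epsilon$. Let $L_0$ be given by Lemma \ref{lem:converse} for $T_\theta$, $\alpha$, and $\epsilon$, and put $\mu=1-\alpha/L$. For $L\geq L_0$ and $n/\ln n\geq L_0L^2$,
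\[
\ln\left(\mu^{n/2}A(n,L,\mu)\right)\leq\left(-\alpha+U_\theta+\epsilon\right)\frac{n}{2L}\leq-\left(\frac{\pi^2}{8}-\epsilon\right)\frac nL\mbox{.}
\]
The second inequality of Lemma \ref{lem:averaging} now gives the bound on $\Delta(n,L)$. The first gives the bound on $C_L(\nu)$ when $n\rightarrow\infty$.

\subsubsection*{Proof of Theorem \ref{thm:window}}
Take any $\theta'\in(\theta,\pi/2)$ and any $\alpha$ with $\beta<\alpha<\beta_{\theta'}$. For large $L$ we have $\nu_L\geq1-\alpha/L$, so $C_L(\nu_L)\leq C_L(1-\alpha/L)$. Lemma \ref{lem:converse}, in which $\epsilon$ is arbitrary, gives
\[
\limsup_{L\rightarrow\infty}\,2L\,C_L(\nu_L)\leq U_{\theta'}\mbox{.}
\]
Letting $\theta'\downarrow\theta$ proves \eqref{eq:window}. The same argument applies along any subsequence of values of $L$.

The first inequality in \eqref{eq:three-halves} is the lower bound in \eqref{eq:known-C}. For the second, it is enough to consider subsequences along which $b_L=L(1-\nu_L)$ converges to some $\beta\in(1,\infty]$.

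If $\beta$ is finite, then $2L\,R_L(\nu_L)\rightarrow\beta-1-\ln\beta>0$. The claim follows from \eqref{eq:window} and Lemma \ref{lem:ratio}.

If $\beta=\infty$, we use \eqref{eq:known-C}. Since $\ln x\geq1-1/x$, the upper bound there is at least $(b_L-1)/(2(L-1))$. It exceeds $R_L(\nu_L)$ by $(\ln b_L)/(2(L-1))$. The ratio of the two bounds therefore tends to one, and the claim follows.

\section{The Best Schedule and a Simpler Bound for Every List Size}
\label{sec:simple}

\subsection{Optimality of the schedules $T_\theta$}

In the proof of Theorem \ref{thm:main}, a schedule $T$ yields the coefficient $\frac12(1/I(T)-U(T))$. The following proposition shows that a coefficient above $\pi^2/8$ cannot be reached by changing the schedule.

\begin{proposition}
Every schedule satisfies $1/I(T)-U(T)\leq\pi^2/4$.
\end{proposition}

\begin{IEEEproof}
The curve $z(s)=\exp(-T(s)+i\pi s/2)$ in the complex plane runs from the point $1$ to the imaginary axis, so its length is at least one. By the Cauchy--Schwarz inequality,
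\[
1\leq\left(\int_0^1e^{-T(s)}\sqrt{T'(s)^2+\pi^2/4}\;ds\right)^2\leq I(T)\left(U(T)+\frac{\pi^2}{4}\right)\mbox{.}
\]
Dividing by $I(T)$ gives the result.
\end{IEEEproof}

\subsection{A single nonzero request (Theorem \ref{thm:every})}

Pacing needs many steps, and so is of no use when $L$ is small. One nonzero request is already enough to beat the Blachman--Few bound, because its benefit is linear in $t$ while its cost is $o(t)$.

\subsubsection*{Proof of Theorem \ref{thm:every}}
Fix $L$ and $t$. Let $X$ be a configuration in the unit ball with $v(X)\geq2h(t)+(L-1)\kappa_n$. By Lemma \ref{lem:request}, we can make one selection with request $t$, followed by $L-2$ selections with request $0$.

The first correlation satisfies $\tau_1\geq t/2$ for all large $n$. This is trivial if $t=0$. If $t>0$ and $\tau_1<t/2$, then the right side of \eqref{eq:loss} is less than $t^2(1-2\ln2)+\kappa_n$. That quantity is negative for large $n$, whereas a loss is nonnegative.

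By \eqref{eq:Z}, we then have $Z\leq1+(L-1)e^{-t}$. Lemma \ref{lem:radius} gives $L$ members of $X$ with $\rad^2\leq\mu_t$. Consequently $C_L(\mu)\leq h(t)$ for every $\mu\in(\mu_t,1)$. Applying Lemma \ref{lem:averaging} and letting $\mu\downarrow\mu_t$ yields the two stated bounds.

Finally, as $t\downarrow0$,
\[
\frac12\ln\mu_t+h(t)=\frac12\ln\frac{L-1}{L}-\frac{t}{2L}+o(t)\mbox{.}
\]
Any given $\nu<(L-1)/L$ satisfies $\nu\leq\mu_t$ for small $t$. A small positive $t$ therefore makes both upper bounds strictly better than those in \eqref{eq:known-D} and \eqref{eq:known-C}.

\section{Summary}
\label{sec:summary}

The Blachman--Few bound does not give the exponent of multiple packings for any list size, and it does not give the leading term for long lists. Together with the random coding bound, Theorem \ref{thm:main} shows that
\[
\frac{\pi^2/8-o(1)}{L}\;\leq\;-D_L\;\leq\;\frac{\ln L+1+o(1)}{2L}\qquad\mbox{as }L\rightarrow\infty\mbox{.}
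\]
For bounded packings with long lists, the optimal rate is within a factor $3/2+o(1)$ of the random coding rate, down to any distance of order $1/L$ from the Plotkin point.

The order of $D_L$ itself is not determined here. The constant $\pi^2/8$ is the best that Lemma \ref{lem:converse} can give, so deciding whether the logarithm is necessary will require a different argument.

\appendices

\section{Proof of Lemma \ref{lem:averaging}}
\label{app:averaging}

For $y$ in the unit ball of $\R^n$, define its \emph{lift} to the unit sphere $\mathbb{S}^n\subset\R^{n+1}$ by
\[
\hat y=\left(y,\sqrt{1-|y|^2}\right)\mbox{.}
\]
The map $\Pi$ that deletes the last coordinate takes $\hat y$ back to $y$ and does not increase distances. For $a,z\in\mathbb{S}^n$ and $\tau\in[0,1]$,
\begin{equation}
\label{eq:cap}
\ip{a}{z}\geq\tau\quad\Longrightarrow\quad|z-a|^2\leq2(1-\tau)\quad\mbox{and}\quad|z-\tau a|^2\leq1-\tau^2\mbox{.}
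\end{equation}

Let $X$ attain $A(n,L,\nu)$, and put $w=\nu/\mu$. Let $\omega_n$ be the volume of the unit ball of $\R^n$. The cap $\{z\in\mathbb{S}^n:\ip{a}{z}\geq\sqrt{1-w}\}$ projects along $a$ onto an $n$-dimensional ball of radius $\sqrt w$, so its area is at least $\omega_nw^{n/2}$. The sphere has area $(n+1)\omega_{n+1}\leq2(n+1)\omega_n$. Averaging over $a$, some such cap contains the lifts of at least $|X|w^{n/2}/(2(n+1))$ members of $X$.

By \eqref{eq:cap}, these members lie in a ball of squared radius $w$ in $\R^n$. After a translation and a dilation by $w^{-1/2}$, they lie in the unit ball, and every $L$ of them have $\rad^2\geq\nu/w=\mu$. Their number is thus at most $A(n,L,\mu)$. This is the first inequality.

For the second, take an unbounded packing. By scaling, every ball of radius $\mu^{-1/2}$ contains at most $A(n,L,\mu)$ centers. Integrate this count over all such balls whose own centers lie within distance $r+\mu^{-1/2}$ of the origin. This gives
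\[
N(r)\,\mu^{-n/2}\leq A(n,L,\mu)\left(r+\mu^{-1/2}\right)^n\mbox{.}
\]
Divide by $r^n$ and let $r\rightarrow\infty$.

\section{Proof of Lemma \ref{lem:request}}
\label{app:request}

Let $X$ lie in the ball with center $c$ and squared radius $w$. For $y\in X$, let $\tilde y\in\mathbb{S}^n$ be the lift of $(y-c)/\sqrt w$, or the lift of $0$ if $w=0$. In either case $y=c+\sqrt w\,\Pi\tilde y$. Put
\[
p=\frac{nt^2}{1-t^2}\leq n\mbox{,}
\]
and let $q=2m-1$ be the odd integer with $p+1\leq q<p+3$.

\medskip\noindent{\bf The moment inequality.}
Let $Y$ and $Y'$ be independent uniformly chosen members of $X$, and put $\xi=\ip{\tilde Y}{\tilde Y'}$. Let $\sigma$ be uniform on $\mathbb{S}^n$. For every unit vector $a$,
\[
\E{\ip{a}{\sigma}^{2m}}=\gamma:=\prod_{j=0}^{m-1}\frac{2j+1}{n+1+2j}\mbox{.}
\]
The tensors $G=\mathbf{E}[\tilde Y^{\otimes2m}]$ and $H=\mathbf{E}[\sigma^{\otimes2m}]$ therefore satisfy $\ip GH=\ip HH=\gamma$. Hence
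\[
\E{\xi^{2m}}=|G|^2=\gamma+|G-H|^2\geq\gamma\mbox{,}
\]
which is the Welch--Sidelnikov inequality.

We also have $\E{\xi^q}=|\mathbf{E}[\tilde Y^{\otimes q}]|^2\geq0$. Write $\xi_+=\max(\xi,0)$. Since $q$ is odd and $|\xi|\leq1$,
\[
\E{\xi_+^q}\geq\frac12\E{|\xi|^q}\geq\frac12\E{\xi^{2m}}\geq\frac\gamma2\mbox{.}
\]
Fix a member $x$ for which $\E{\xi_+^q\mid Y=x}\geq\gamma/2$.

\medskip\noindent{\bf Choice of $\tau$.}
Let $F(s)$ be the fraction of members $y\in X$ with $\ip{\tilde x}{\tilde y}\geq s$. These inner products take finitely many positive values, one of which is $1$. Among them, let $\tau$ maximize $\tau^pF(\tau)$. Rounding $s$ up to the next such value does not change $F(s)$, so $s^pF(s)\leq\tau^pF(\tau)$ for every $s\in(0,1]$. Thus
\begin{equation}
\label{eq:layer}
\frac\gamma2\leq\int_0^1qs^{q-1}F(s)\,ds\leq\frac{q}{q-p}\,\tau^pF(\tau)\leq(n+4)\,\tau^pF(\tau)\mbox{.}
\end{equation}

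\medskip\noindent{\bf Estimate of $\gamma$.}
The function $f(s)=\ln(1+n/s)$ is positive, decreasing, and convex. For $r>0$,
\[
\int_0^rf(s)\,ds=r\ln\left(1+\frac nr\right)+n\ln\left(1+\frac rn\right)\leq r\ln\left(e\left(1+\frac nr\right)\right)\mbox{.}
\]
Therefore
\begin{eqnarray*}
\ln\frac1\gamma\;=\;\sum_{j=0}^{m-1}f(2j+1)
&\leqlabel{a}&\frac12\int_0^{2m}f(s)\,ds\\
&\leqlabel{b}&\frac12\int_0^pf(s)\,ds+\frac12\int_0^4f(s)\,ds\\
&\leqlabel{c}&\frac p2\ln\frac{e}{t^2}+2\ln\frac{e(n+4)}{4}\mbox{.}
\end{eqnarray*}
Step (a) is convexity on each interval $[2j,2j+2]$. Step (b) uses $2m<p+4$ and the fact that $f$ is decreasing. Step (c) uses $1+n/p=1/t^2$. When $t=0$ we have $p=0$, and the terms involving $p$ are absent here and below.

Combining this estimate with \eqref{eq:layer} and $e^2<8$, we obtain
\begin{equation}
\label{eq:fraction}
F(\tau)\geq\frac{1}{(n+4)^3}\left(\frac{t^2}{e\tau^2}\right)^{p/2}\mbox{.}
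\end{equation}

\medskip\noindent{\bf The selection.}
Let $X'$ consist of the members $y$ other than $x$ with $\ip{\tilde x}{\tilde y}\geq\tau$. Since $\tau\leq1$ and $p\leq2nt^2$, inequality \eqref{eq:fraction} gives $F(\tau)\geq(n+4)^{-3}e^{-nh(t)}$. The hypothesis $v(X)\geq2h(t)+\kappa_n$ then implies $|X|F(\tau)\geq2$. Hence
\[
|X'|=|X|F(\tau)-1\geq\frac12|X|F(\tau)\geq1\mbox{.}
\]
By \eqref{eq:cap} with $a=\tilde x$, every $y\in X'$ satisfies
\[
|x-y|^2\leq2w(1-\tau)\qquad\mbox{and}\qquad\left|y-c-\tau\sqrt w\,\Pi\tilde x\right|^2\leq w(1-\tau^2)\mbox{.}
\]
So $x$ and $X'$ form a selection with correlation $\tau$. By \eqref{eq:fraction}, its loss is
\[
\ell\leq\frac2n\ln\frac{2}{F(\tau)}\leq\frac pn\ln\frac{e\tau^2}{t^2}+\kappa_n\mbox{,}
\]
which is \eqref{eq:loss}. The bound $\ell\leq2h(t)+\kappa_n$ follows from $\tau\leq1$ and $p\leq2nt^2$.

\section{Proof of Lemma \ref{lem:ratio}}
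\label{app:ratio}

Let $d(\theta)=1+\theta(\tan\theta-\cot\theta)$. This is positive because $\theta\cot\theta<1$. Differentiating \eqref{eq:values} gives
\[
\frac{d\beta_\theta}{d\theta}=(\tan\theta+\cot\theta)\,d(\theta)\qquad\mbox{and}\qquad\frac{dU_\theta}{d\theta}=\tan\theta\;d(\theta)\mbox{.}
\]
Thus $\beta_\theta$ is strictly increasing. Its limits at $0$ and $\pi/2$ are $1$ and $\infty$.

Regard $U_\theta$ as a function of $\beta=\beta_\theta$, and write $x=2\theta$. Then
\[
\frac{dU_\theta}{d\beta}=\sin^2\theta=\frac{1-\cos x}{2}\qquad\mbox{and}\qquad\frac{d}{d\beta}\left(\beta-1-\ln\beta\right)=1-\frac{\sin x}{x}\mbox{.}
\]
Both $U_\theta$ and $\beta-1-\ln\beta$ tend to zero as $\theta\downarrow0$. It therefore suffices to show that $1-\cos x\leq3(1-(\sin x)/x)$, or equivalently that
\[
x-\frac{3\sin x}{2+\cos x}\geq0\mbox{.}
\]
This is the classical Cusa--Huygens inequality. The left side vanishes at $x=0$, and its derivative is $(1-\cos x)^2/(2+\cos x)^2\geq0$.

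\end{document}
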